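\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}[prop]{Corollary}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}

\begin{document}

\title{Regular polygons and origami curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We show that the Teichm\"uller curve of the regular dodecagon, which is
primitive and not arithmetic, meets infinitely many origami curves in $M_3$.
More generally we determine all regular polygons whose Teichm\"uller curve
meets infinitely many origami curves of bounded reduced degree. We deduce that
non-arithmetic Teichm\"uller curves with infinitely many such intersections
exist in every genus $g\ge3$. For the $4k$-gons with $k$ odd we list the
origamis that arise.
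\end{abstract}

\vskip 8mm

The moduli space $M_g$ contains countably many Teichm\"uller curves. Those
generated by coverings of a torus with one branch point are called arithmetic,
or origami curves, cf.~\cite{GJ}. The first non-arithmetic ones were obtained
by Veech from the regular polygons \cite{V}. Since $M_g$ has dimension $3g-3$,
two such curves have no reason to meet.\\[2mm]
Nevertheless Herrlich and Schmith\"usen found an origami curve in $M_3$ that
meets infinitely many others \cite{HS1}, \cite{HS2}. The same curve passes
through orbifold points of infinitely many Prym--Teichm\"uller curves, see
\cite{TZ}. In both cases the curve that carries infinitely many intersection
points is arithmetic. This leaves the question whether a non-arithmetic
Teichm\"uller curve can meet infinitely many origami curves. We know of no
example in the literature.\\[2mm]
We answer the question affirmatively in every genus $g\ge3$, see
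Corollary~\ref{genus}. If $g$ is odd or $g\equiv1 \bmod 3$, the example is one
of Veech's primitive curves. Our main result, Theorem~\ref{main} in
Section~\ref{meet}, says exactly which regular polygons behave in this way, as
long as the reduced degree of the origamis (defined in Section~\ref{defs})
stays bounded. The bound is needed only for the finiteness half of the theorem.
We do not know whether it can be dropped there.\\[2mm]
Veech's curves have equations in terms of Chebyshev polynomials,
cf.~\cite{Lo}, \cite{BM}. Wright observed in \cite{W} that their families cover
each other by maps which do not respect the flat structure. In
Sections~\ref{polygons} and~\ref{elliptic} we prove what we need of this
directly, and we determine all maps of bounded degree to elliptic curves
together with their branch points. We turn these maps into origamis by the
torsion criterion of \cite{HS1}. The finiteness statement rests on a theorem
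of Masser and Zannier \cite{MZ}.\\[2mm]
For the $4k$-gon, $k$ odd, the origamis are obtained by gluing $k$ tori along a
circle and a slit. Every origami of this shape occurs, see
Proposition~\ref{list}.

\section{The regular polygons}\label{polygons}

In \ref{defs} we fix the terminology and record two general facts. In
\ref{periods} we compute the periods of the Chebyshev family, and in
\ref{teich} we identify this family with the Teichm\"uller curve of a regular
polygon.

\subsection{Teichm\"uller curves and origamis}\label{defs}

The group $\mathrm{GL}_2^+(\RR)$ acts on pairs $(X,\omega)$, where $X$ is a
compact Riemann surface of genus $g\ge2$ and $\omega\neq0$ is a holomorphic
1-form. The periods of $\omega$ relative to its zeros are local coordinates on
the stratum of $(X,\omega)$. In these coordinates the orbit is locally the
complex span of the classes of $\mathrm{Re}\,\omega$ and
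$\mathrm{Im}\,\omega$. If the orbit projects onto an algebraic curve in $M_g$,
this curve is a {\it Teichm\"uller curve}. It is {\it non-arithmetic} if the
periods of $\omega$ do not lie in a lattice, and {\it primitive} if $\omega$ is
not pulled back from a surface of lower genus.\\[1mm]
An {\it origami} is a nonconstant map $p:X\to E$ to an elliptic curve with at
most one branch point. If $\omega_E$ is an invariant differential,
$(X,p^*\omega_E)$ generates a Teichm\"uller curve, called an {\it origami
curve}. Let $\Lambda$ be the lattice of absolute periods of $p^*\omega_E$. Then
$p$ is the composition of a map $X\to\CC/\Lambda$ and an isogeny. We call the
degree of the first map the {\it reduced degree} of $p$. It is constant along
the origami curve. For instance, the infinitely many origamis constructed in
\cite{HS1} all have reduced degree~2.\\[1mm]
Part a) of the following proposition is the criterion used in the proof of
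\cite[Thm.~1]{HS1}.

\begin{prop}\label{basic}
{\bf a)} Let $f:X\to E$ be a nonconstant map to an elliptic curve. There is an
isogeny $\iota$ such that $\iota\circ f$ is an origami if and only if any two
branch points of $f$ differ by a torsion point. This property depends only on
the line $\CC\cdot f^*\omega_E$.\\[1mm]
{\bf b)} A non-arithmetic Teichm\"uller curve meets each origami curve in only
finitely many points.
\end{prop}

\begin{proof}
a) An isogeny is unramified and has finite kernel, so the condition is
necessary. If it holds, take for $\iota$ the multiplication by an integer that
kills all the differences. Two maps with the same line $\CC\cdot f^*\omega_E$
are obtained from the same map $X\to\CC/\Lambda$ by isogenies and translations.
This gives the last statement.\\[1mm]
b) Otherwise the two irreducible curves coincide. The preimage of each of them
in Teichm\"uller space is a countable union of Teichm\"uller disks. Hence a
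disk over the first curve has two points in common with a disk over the second.
By Teichm\"uller's uniqueness theorem the generating 1-forms at such a point
are proportional. But the periods of exactly one of them lie in a lattice.
\end{proof}

\subsection{The Chebyshev family}\label{periods}

Let $D_N$ be the monic polynomial with $D_N(2\cos\theta)=2\cos N\theta$. It
satisfies $D_{nj}=D_n\circ D_j$ and $D_N(-x)=(-1)^ND_N(x)$. Its critical values
lie in $\{2,-2\}$, and for $N\ge3$ both occur. For $N\ge3$ and
$t\in B:=\CC-\{2,-2\}$ let $Y_{N,t}$ be the smooth projective curve
\[
y^2=D_N(x)+t .
\]
A basis of its holomorphic 1-forms is
\[
\omega_j=\frac{dD_j(x)}{j\,y}=\frac{\sin j\theta}{\sin\theta}\,\frac{dx}{y},
\qquad 0<j<N/2 .
\]
The form $\omega:=\omega_1$ has no zeros outside $x=\infty$.\\[1mm]
Suppose first that $-2<t<2$. Then $2\cos N\theta+t$ has $N$ zeros
$\theta_1<\dots<\theta_N$ in $(0,\pi)$. For $k=1,\dots,N-1$ the interval
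$[\theta_k,\theta_{k+1}]$ has center $k\pi/N$, and $y^2$ has sign $(-1)^k$ in
its interior. Half its length is a number $\alpha_e<\pi/N$ that depends only on
the parity $e\in\{0,1\}$ of $k$, and $\alpha_0=\theta_1$.\\[1mm]
Let $\gamma_k$ be the closed curve on $Y_{N,t}$ over the corresponding segment
of the $x$-axis. We orient it so that $i^{-e}\omega$ is positive along it. The
$\gamma_k$ form a chain that generates $H_1(Y_{N,t},\ZZ)$. The even ones are
horizontal and the odd ones vertical, so $\gamma_k\cdot\gamma_{k\pm1}=1$ for
even $k$. Substitute $\theta=k\pi/N+\varphi$ in the period of $\omega_j$. The
part of the integrand that is odd in $\varphi$ cancels, and we find
\begin{equation}\label{per}
\int_{\gamma_k}\omega_j=c_j^e(t)\,\sin\frac{jk\pi}{N},\qquad
c_j^e(t)=4\,i^e\int_{-\alpha_e}^{\alpha_e}
\frac{\cos j\varphi\;d\varphi}{\sqrt{|2(-1)^e\cos N\varphi+t|}} .
\end{equation}
The last integral is positive because $j\alpha_e<\pi/2$.\\[1mm]
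We describe a cohomology class by its values on the $\gamma_k$. Let $s_j^e$
have the value $\sin(jk\pi/N)$ for $k\equiv e \bmod 2$ and the value 0
otherwise. By (\ref{per}), $s_j^0$ and $s_j^1$ are positive multiples of the
classes of $\mathrm{Re}\,\omega_j$ and $\mathrm{Im}\,\omega_j$. Let $L_j$ be
the real plane that they span.\\[1mm]
As $t\to-2$ the $\gamma_k$ with even $k$ are pinched, and as $t\to2$ those with
odd $k$. Let $M_0$ and $M_1$ be the corresponding monodromy operators on $H^1$.

\begin{prop}\label{mono}
We have $H^1(Y_{N,t},\RR)=\bigoplus_{0<j<N/2}L_j$. Under parallel transport
along any path in $B$, the holomorphic forms in $L_j\otimes\CC$ remain the
multiples of $\omega_j$. The operators $A_e:=M_e-1$ satisfy
\[
A_e\,s_j^e=\pm(-1)^e\,2\cos\frac{j\pi}{N}\;s_j^{1-e},\qquad A_e\,s_j^{1-e}=0,
\]
with a sign independent of $e$ and $j$.
\end{prop}

\begin{proof}
The direct sum follows because the $\omega_j$ form a basis. The relation
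$[\omega_j]\in L_j\otimes\CC$ holds on a real interval, hence everywhere by
analytic continuation. Finally, $M_e$ is induced by the product of the Dehn
twists about the $\gamma_k$ with $k\equiv e$. The formula for $A_e$ follows
from the Picard--Lefschetz formula and the identity
$\sin(k-1)\psi+\sin(k+1)\psi=2\cos\psi\sin k\psi$.
\end{proof}

\subsection{The curves $C(Y_N)$ and $C(X_N)$}\label{teich}

For even $N$ the involution $(x,y)\mapsto(-x,-y)$ of $Y_{N,t}$ multiplies
$\omega_j$ by $(-1)^{j+1}$. We denote the quotient by $X_{N,t}$. It has genus
$\lfloor N/4\rfloor$, and $\omega$ descends to it.\\[1mm]
The translation surface $Y_N=(y^2=x^N+1,\,dx/y)$ is glued from two regular
$N$-gons. For even $N$ its quotient $X_N$ by the same involution is a single
regular $N$-gon with opposite sides identified. By \cite{V} these surfaces
generate Teichm\"uller curves
\begin{equation}\label{curves}
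C(Y_N)\quad(N\ge5,\ N\neq6)\qquad\mbox{and}\qquad
C(X_N)\quad(N\ge8\mbox{ even}).
\end{equation}
The curves $C(X_N)$, and the $C(Y_N)$ with odd $N$, are primitive, see
\cite{Ho}, \cite{W}. The following description is known, cf.~\cite{Lo},
\cite{BM}. We give a proof in our normalization.

\begin{prop}\label{family}
The curves {\rm(\ref{curves})} are non-arithmetic. The maps $t\mapsto Y_{N,t}$
and $t\mapsto X_{N,t}$ are nonconstant morphisms from $B$ to $C(Y_N)$ and
$C(X_N)$, respectively.
\end{prop}

\begin{proof}
Let $-2<t<2$. By (\ref{per}) every absolute period of $\omega$ is a real linear
combination of $c_1^0(t)$ and $c_1^1(t)$ with constant coefficients. For even
$N$ the form has two zeros, and we must show the same for the relative period
$2\int_{x_1}^\infty dx/y$, where $x_1=2\cos\theta_1$.\\[1mm]
Consider the half strip $0\le\mathrm{Re}\,\theta\le\pi/N$,
$\mathrm{Im}\,\theta\ge0$, with the branch of $y=\sqrt{2\cos N\theta+t}$ that
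is positive on the imaginary axis. The form $\sin(\theta-\pi/N)\,d\theta/y$ is
holomorphic in the interior and decays exponentially at $i\infty$. It is purely
imaginary along the boundary path $\theta_1\to\pi/N\to i\infty$. By Cauchy's
theorem its integral along the other boundary path
$\sigma:\theta_1\to0\to i\infty$ has real part zero. Now
$\sin\theta\,d\theta/y$ is real along $\sigma$, while $\cos\theta\,d\theta/y$
is real on the horizontal part and imaginary on the vertical part. Therefore
\[
\int_{x_1}^\infty\frac{dx}{y}=-2\int_\sigma\frac{\sin\theta\,d\theta}{y}
=2\tan\frac{\pi}{N}\int_0^{\theta_1}\frac{\cos\theta\,d\theta}{y}
=\frac14\tan\frac{\pi}{N}\;c_1^0(t).
\]
Thus the relative class of $\omega$ stays in the complexification of a fixed
real plane. By analytic continuation this holds along every path in $B$. Hence
all $(Y_{N,t},\omega)$ lie in one $\mathrm{GL}_2^+(\RR)$-orbit.\\[1mm]
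Put $t=s^{-N}$ and rescale $x$ and $y$. The equation becomes
$y^2=s^ND_N(x/s)+1$, and $\omega$ becomes a multiple of $dx/y$. This family
extends to $s=0$ within the same stratum, where it equals $Y_N$. The linear
relations between the periods extend as well, so the orbit is that of $Y_N$.
The statement for $X_N$ follows by taking quotients. Both morphisms are
nonconstant because $M_0$ has infinite order on $L_1$. Finally, the periods of
$\omega$ over $\gamma_3$ and $\gamma_1$ have the real ratio $1+2\cos(2\pi/N)$,
which is irrational.
\end{proof}

\section{Maps to elliptic curves}\label{elliptic}

In \ref{three} we write down three kinds of maps from $Y_{N,t}$ to elliptic
curves and locate their branch points. In \ref{torsion} we decide how often
these are torsion points. In \ref{noother} we show that there are essentially
no other maps of bounded degree.

\subsection{Three elliptic quotients}\label{three}

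The curves $Y_{3,t}$, $X_{4,t}$ and $X_{6,t}$ have genus 1. We call them
$E_{3,t}$, $E_{4,t}$ and $E_{6,t}$. With the invariants $v=x^2$ and $w=xy$ in
the last two cases, their equations are
\begin{align*}
E_{3,t}:\quad y^2&=x^3-3x+t,\\
E_{4,t}:\quad w^2&=v\,(v^2-4v+t+2),\\
E_{6,t}:\quad w^2&=v^2(v-3)^2+(t-2)\,v .
\end{align*}
As origin we take the point at infinity on $E_{3,t}$ and $E_{4,t}$, and the
point $(0,0)$ on $E_{6,t}$. On $E_{4,t}$ and $E_{6,t}$ let
$P_t=(4,2\sqrt{t+2})$. On $E_{3,t}$ let $Q_t=(2,\sqrt{t+2})$ and
$Q'_t=(-2,\sqrt{t-2})$. These points are defined up to sign.\\[1mm]
Suppose that $N=nj$ with $n\in\{3,4,6\}$. Then $(x,y)\mapsto(D_j(x),y)$ maps
$Y_{N,t}$ to $Y_{n,t}$ and induces a map
\[
\pi_n:Y_{N,t}\to E_{n,t}
\]
of degree at most $N/2$. It pulls back the invariant differential to a multiple
of $\omega_j$. If $n$ is even and $j$ is odd, it factors through $X_{N,t}$.

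\begin{prop}\label{branch}
{\bf a)} For $n=4,6$, every branch point of $\pi_n$ other than $\pm P_t$ is
killed by multiplication by~$3$.\\[1mm]
{\bf b)} For $j\ge3$ the points $\pm Q_t$ and $\pm Q'_t$ are branch points of
$\pi_3$.
\end{prop}

\begin{proof}
The zeros of $\omega_j$ with $x\neq\infty$ are exactly the points over the
critical points of $D_j$, and there $D_j(x)=\pm2$. This proves b). For $n=4,6$
it shows that the branch points lie over $v=4$ or $v=\infty$. On $E_{4,t}$ the
only point over $v=\infty$ is the origin. On $E_{6,t}$ there are two such
points $\pm R$. From
\[
\bigl(w-v(v-3)\bigr)\bigl(w+v(v-3)\bigr)=(t-2)\,v
\]
we see that the first factor has divisor $(0)+(R)-2(-R)$ for one choice of $R$.
Hence $3R=0$.
\end{proof}

\subsection{Torsion parameters}\label{torsion}

We shall use the following theorem of Masser and Zannier \cite{MZ}: {\it if two
sections of a non-isotrivial elliptic scheme over an irreducible complex curve
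are linearly independent over $\ZZ$, then they are simultaneously torsion in
only finitely many fibers.} The argument for part a) below is the standard one
with Betti coordinates, cf.~\cite{Z}.

\begin{prop}\label{tors}
{\bf a)} For $n=4,6$ the set of $t$ for which $P_t$ is a torsion point of
$E_{n,t}$ is dense in $B$ for the complex topology.\\[1mm]
{\bf b)} There are only finitely many $t\in B$ for which both $Q_t$ and $Q'_t$
are torsion points of $E_{3,t}$.
\end{prop}

\begin{proof}
a) Near a given $t_0$ write $E_{n,t}=\CC/(\ZZ+\tau(t)\ZZ)$ and represent $P_t$
by a holomorphic function $z(t)$. Let $z(t_0)=a_0+b_0\tau(t_0)$ with real
$a_0,b_0$. If $z-a_0-b_0\tau$ is not identically zero, then by Rouch\'e's
theorem $z-a-b\tau$ has a zero near $t_0$ for all rational $(a,b)$ near
$(a_0,b_0)$. At such a zero $P_t$ is torsion.\\
If $z-a_0-b_0\tau$ vanishes identically, then $P_t$ is a flat section of the
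bundle of real tori. Monodromy changes $P_t$ at most by a sign, so $(a_0,b_0)$
is fixed modulo $\ZZ^2$ by $M_0^2$ and $M_1^2$. By Proposition~\ref{mono},
applied to $L_1$ with $N=n$, these are unipotent integral matrices with
different fixed lines. Hence $(a_0,b_0)$ is rational and $P_{t_0}$ itself is
torsion.\\[1mm]
b) The $j$-invariant of $E_{3,t}$ is not constant. At $t=2$ the curve
degenerates to $y^2=(x-1)^2(x+2)$. The function
\[
\frac{y-\sqrt3\,(x-1)}{y+\sqrt3\,(x-1)}
\]
identifies its group of smooth points with $\CC^\times$. The section $Q_t$
specializes to $(2,2)$, that is to $(2-\sqrt3)^2$, which is not a root of
unity. So $Q$ is not a torsion section. Neither is $Q'$, by the symmetry
$(x,y,t)\mapsto(-x,iy,-t)$. The field $\CC(\sqrt{t+2},\sqrt{t-2})$ has an
automorphism over $\CC(t)$ that fixes $Q$ and negates $Q'$. A relation
$aQ+bQ'=0$ would therefore give $2aQ=2bQ'=0$, hence $a=b=0$. Now the theorem of
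Masser and Zannier applies.
\end{proof}

\subsection{There are no other quotients}\label{noother}

\begin{prop}\label{only}
Fix $N$ and $d$. For all but finitely many $t\in B$ the following holds: if
$f:Y_{N,t}\to E$ is a nonconstant map of degree at most $d$ to an elliptic
curve, then $f^*\omega_E$ is a multiple of some $\omega_j$ with
$N/j\in\{3,4,6\}$.
\end{prop}

\begin{proof}
Maps of bounded degree from curves of fixed genus to elliptic curves form a
moduli stack of finite type. Hence all pairs $(t,f)$ occur in finitely many
algebraic families over smooth connected varieties $Z$, each with a morphism
$Z\to B$. We discard the families for which this morphism is constant, which
excludes finitely many $t$. For the others the image of $\pi_1(Z)$ has finite
index in $\pi_1(B)$.\\[1mm]
The plane $U=f^*H^1(E,\QQ)$, transported to a real base point, is therefore
invariant under positive powers of $M_0$ and $M_1$. Since $A_e^2=0$, it is
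invariant under $A_0$ and $A_1$. By Proposition~\ref{mono} the operator
$A_0A_1+A_1A_0$ acts on $L_j$ by the scalar $-4\cos^2(j\pi/N)$. These scalars
are distinct, so $U\otimes\RR$ is the sum of its intersections with the $L_j$.
Each $L_j$ is irreducible under $A_0$ and $A_1$. Thus $U\otimes\RR=L_j$ for
some $j$, and $f^*\omega_E$ is a multiple of $\omega_j$.\\[1mm]
As $U$ is rational, so is $4\cos^2(j\pi/N)$. It is an algebraic integer in the
interval $(0,4)$, hence equal to 1, 2 or 3. This means that $N/j$ is 3, 4
or~6.
\end{proof}

\section{Intersections with origami curves}\label{meet}

In \ref{result} we combine the preceding results, and in \ref{everygenus} we
obtain examples in every genus. In \ref{slits} we describe the origamis that
belong to the $4k$-gons.

\subsection{The main result}\label{result}

We call $C(Y_N)$ {\it exceptional} if $N/4$ or $N/6$ is an integer, and
$C(X_N)$ {\it exceptional} if $N/4$ or $N/6$ is an odd integer. The first
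primitive exceptional curves are $C(X_{12})$ in $M_3$, $C(X_{18})$ in $M_4$ and
$C(X_{20})$ in $M_5$.

\begin{thm}\label{main}
Let $C$ be one of the non-arithmetic Teichm\"uller curves
{\rm(\ref{curves})}.\\[1mm]
{\bf a)} If $C$ is exceptional, it meets infinitely many origami curves of
reduced degree at most $N/2$. The intersection points are dense in $C$ for the
complex topology.\\[1mm]
{\bf b)} If $C$ is not exceptional, then for each $d$ it meets only finitely
many origami curves of reduced degree at most $d$.
\end{thm}

\begin{proof}
a) The family over $C$ carries the map $\pi_n$, or the map induced by it on
$X_{N,t}$, for $n=4$ or $n=6$. By Propositions~\ref{branch}\,a)
and~\ref{tors}\,a), all its branch points are torsion for a dense set of $t$.
For these $t$, Proposition~\ref{basic}\,a) turns the map into an origami of
reduced degree at most $N/2$. By Proposition~\ref{family} we obtain a dense set
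of points of $C$, each of which lies on an origami curve. By
Proposition~\ref{basic}\,b) finitely many origami curves cannot contain them
all.\\[1mm]
b) We first show that only finitely many points of $C$ carry an origami of
reduced degree at most $d$. By Proposition~\ref{family} it suffices to consider
the points that come from $t\in B$. Such an origami gives a map $f$ of degree
at most $d$ to an elliptic curve whose branch points differ by torsion points.
After excluding finitely many $t$, Proposition~\ref{only} (with $2d$ in place
of $d$) shows that $f^*\omega_E$ is a multiple of $\omega_j$, where
$N/j\in\{3,4,6\}$.\\[1mm]
If $C=C(X_N)$, then $j$ is odd because $\omega_j$ descends to $X_{N,t}$. So
$N/j$ is even and $C$ is exceptional, contrary to our assumption. If
$C=C(Y_N)$, the only remaining case is $N=3j$ with $j\ge3$ odd. By
Proposition~\ref{basic}\,a) the branch points of $\pi_3$ then also differ by
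torsion points. By Proposition~\ref{branch}\,b) both $Q_t$ and $Q'_t$ are
torsion, which happens for only finitely many $t$ by
Proposition~\ref{tors}\,b).\\[1mm]
It remains to see that only finitely many of these origami curves pass through
a given point $X$. Each of them is determined by the lattice
$f^*H^1(E,\ZZ)\subset H^1(X,\ZZ)$. This lattice has rank 2 and covolume
$\deg f\le d$ for the Hodge metric, and there are only finitely many such
sublattices.
\end{proof}

\subsection{Examples in every genus}\label{everygenus}

\begin{cor}\label{genus}
For every $g\ge3$ there is a non-arithmetic Teichm\"uller curve in $M_g$ that
meets infinitely many origami curves. If $g$ is odd or $g\equiv1\bmod3$, it can
be chosen primitive.
\end{cor}

\begin{proof}
For odd $g$ take $C(X_{4g})$, and for $g\equiv1\bmod3$ take $C(X_{4g+2})$.\\[1mm]
In the remaining cases $g=2m+2$ with $m\ge2$. Choose a connected covering
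$Z\to X_{12}$ of degree $m$ with simple branching over exactly two points, both
of them Weierstrass points. It exists: send one standard generator of the
surface group to an $m$-cycle, the others to the identity, and the loops around
the two points to the same transposition. Then $Z$ has genus $g$.\\[1mm]
The hyperelliptic involution of $X_{12}$ negates $\omega$, so it persists along
the orbit, and the affine group permutes its fixed points. Hence a subgroup of
finite index lifts to $Z$, and $Z$ generates a Teichm\"uller curve, see
\cite{GJ}. Its periods show that it is non-arithmetic. Its points are coverings
of the points of $C(X_{12})$, branched over Weierstrass points.\\[1mm]
The map $X_{12,t}\to E_{4,t}$ carries the hyperelliptic involution to
multiplication by $-1$, so it sends the Weierstrass points to 2-torsion points.
Whenever $P_t$ is torsion, the composition with the covering is therefore
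branched only over torsion points. Now we conclude as in
Theorem~\ref{main}\,a).
\end{proof}

\subsection{The origamis of the $4k$-gon}\label{slits}

Let $k\ge3$ be odd. Choose integers $a,b,r$ with $0<b\le r/2$ and
$(2a,2b)\notin r\ZZ^2$. Take $k$ copies of the torus $\RR^2/r\ZZ^2$, labeled by
$\nu\in\ZZ/k\ZZ$. Cut each of them along the horizontal circle through 0 and
along the segment from $-(a,b)$ to $(a,b)$. Then reglue as follows:
\begin{itemize}
\item[-] crossing the circle leads from copy $\nu$ to copy $-\nu$;
\item[-] crossing the segment leads from copy $\nu$ to copy $1-\nu$.
\end{itemize}
All cone points lie over $\ZZ^2$. So the result is an origami $O_k(a,b,r)$ with
$kr^2$ squares.

\begin{prop}\label{list}
The origami curves obtained for $C(X_{4k})$ in the proof of
Theorem~\ref{main}\,a) are exactly those of the origamis $O_k(a,b,r)$. In
particular, each of these curves meets $C(X_{4k})$.
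\end{prop}

\begin{proof}
Put $\xi=x^2$ on $X_{4k,t}$. The map to $E_{4,t}$ is given by
$v=D_k(x)^2=D_k(\xi-2)+2$. As $k$ is odd, $X_{4k,t}$ is the normalized fiber
product of $v:E_{4,t}\to\mathbb P^1$ with this polynomial in $\xi$. The
polynomial is branched over $0$, $4$ and $\infty$. Cut the $v$-line along two
simple arcs from $\infty$ to $0$ and to $4$ which meet only at $\infty$. The
$k$ sheets are glued along the arcs by two involutions whose product is a
$k$-cycle. After relabeling, these are $\nu\mapsto-\nu$ and
$\nu\mapsto1-\nu$.\\[1mm]
Suppose that $P_t$ is torsion. Note that $2P_t\neq0$ because $t\neq-2$. Write
$E_{4,t}=\CC/(\ZZ+\tau\ZZ)$ such that the 2-torsion point $(0,0)$ is $1/2$. We
can arrange that $P_t$ is not on the horizontal circle through 0: if it is,
replace the basis $(1,\tau)$ by $(1+2\tau,\tau)$. After a change of sign
$P_t=(a+b\tau)/r$ with $a,b,r$ as above. For the two arcs take the images of
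the segments from 0 to $1/2$ and from 0 to $P_t$. Their preimages are the
circle and the segment in the definition of $O_k(a,b,r)$.\\[1mm]
Conversely let $a,b,r$ be given. The function
\[
F(\tau)=\wp\Bigl(\frac{a+b\tau}{r};\tau\Bigr)+2\,\wp\Bigl(\frac12;\tau\Bigr)
\]
is a holomorphic modular form of weight 2 and level $2r$. For real
$\alpha,\beta$, not both integers, $\wp(\alpha+\beta\tau;\tau)$ tends to
$\pi^2(\ell-1/3)$ as $\tau\to i\infty$. Here $\ell=1/\sin^2\pi\alpha$ if
$\beta\in\ZZ$, and $\ell=0$ otherwise. The value of $F$ at any cusp is thus
$\pi^2(\ell+2\ell'-1)$, where $\ell'\in\{0,1\}$ and either $\ell=0$ or
$\ell>1$. This is never zero. By the valence formula $F$ has a zero $\tau$ in
the upper half plane.\\[1mm]
At this $\tau$ we have $\wp(1/2)\neq0$, since otherwise $\wp$ would take the
same value at $1/2$ and at $(a+b\tau)/r$. The function
\[
v=\frac43\Bigl(1-\frac{\wp}{\wp(1/2)}\Bigr)
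\]
has the value 0 at $1/2$ and the value 4 at $(a+b\tau)/r$. Its three finite
critical values add up to 4. Hence $\CC/(\ZZ+\tau\ZZ)$ is isomorphic to
$E_{4,t}$ for some $t\in B$, and the two points correspond to $(0,0)$ and
$\pm P_t$. By the first part of the proof, $X_{4k,t}$ lies on the origami curve
of $O_k(a,b,r)$.
\end{proof}

\end{document}
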